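\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathsf e}
\newcommand{\Lf}{\mathsf l}
\newcommand{\Rt}{\mathsf r}
\newcommand{\Nn}{\mathsf n}
\newcommand{\Pp}{\mathsf p}
\newcommand{\A}{\mathcal A}
\newcommand{\strat}{\twoheadrightarrow}
\newcommand{\dep}{\rightrightarrows}
\newcommand{\nest}{\rightarrowtail}
\newcommand{\bs}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}
\title{A short proof of the paths-based criteria for elementary and polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perrinel defined three relations on the boxes of a linear logic proof-net. If the first is acyclic, the weight of the net has an elementary bound. If all three are acyclic, it has a polynomial bound. We give a short self-contained proof of both results, by writing the state of the token as a word and following the first letter at which two words differ. The proof uses neither cut-elimination nor a normalization hypothesis.

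We obtain the same elementary bound. The degree of our polynomial depends on the same four parameters as Perrinel's, and is no larger when the nesting relation is empty. In general the degree he states is too small, as we show by two families of counterexamples.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\paragraph{Motivations for criteria on paths}
Light linear logic~\cite{lll} and linear logic by levels~\cite{levels} restrict the exponential rules so that cut-elimination takes polynomial time. Each came with its own soundness proof. Perrinel~\cite{source} isolated three conditions which such systems share: \emph{stratification}, \emph{dependence control} and \emph{nesting}. His main theorem says that they suffice for a polynomial bound. Proving a system sound then amounts to checking them, as he does for his system $SDNLL$.

\paragraph{Context semantics and the bounds}
Context semantics~\cite{gal} describes a proof-net $G$ by the moves of a token. From these moves Dal Lago~\cite{dallago} defined a weight $W_G$, which controls the cost of every reduction strategy. Each of Perrinel's conditions is the acyclicity of a relation on boxes. Let $S$, $D$ and $N$ be the numbers of boxes in the longest chains of the three relations. Let $x$ be the number of edges of $G$, and $\partial$ its depth plus one. We prove that stratification bounds $W_G$ by a tower of $3S$ exponentials in $x$ (Theorem~\ref{thm:elem}), and that the three conditions give (Theorem~\ref{thm:poly})
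\begin{equation}\label{eq:ours}
W_G\le x^{\partial\,(2\partial(D+N-1))^{L}},\qquad L=\tbinom{S+N}{S}-1 .
\end{equation}
The bound stated in~\cite[Corollary 42]{source} is
\begin{equation}\label{eq:stated}
W_G\le x^{D^S\partial^{(N+1)(S+1)}} .
\end{equation}
When $N=1$, in particular for nets without digging, \eqref{eq:ours} implies \eqref{eq:stated}. We do not prove \eqref{eq:stated} in general, because it is false. Section~\ref{sec:lower} refutes it already for $S=1$ and $N=2$, and shows that $L$ cannot be replaced by a polynomial in $S$ and $N$. The upper bounds do not depend on that section.

\paragraph{Our approach}
The proof in~\cite{source} truncates every context to a largest canonical part, and shows that truncation is compatible with running the token backwards. This requires restricted copies, potentials and contexts, and several orders on signatures. It also relies on an acyclicity lemma for normalizing nets and on an analysis of digging, both deferred to~\cite{thesis}.

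We do without these constructions. A state is a word, and a move across a node inserts or deletes at most one letter. A letter is \emph{visible} if a second token can go and read it using only a given set of boxes. One lemma says that visible letters stay visible. We use it twice: to count the routes of the token, and to count the runs along one route. Acyclicity is proved directly, by induction on the net.

\paragraph{Previous works}
The only earlier proof known to us is Perrinel's~\cite{source,thesis}, which extends his treatment of nets without digging~\cite{early}. We keep several of his ideas: inducting on a set of allowed boxes, following paths backwards, repeating a loop backwards, and splitting a path where the dependence rank drops. Signatures, jumps and copies are Dal Lago's~\cite{dallago}, and the reversible token machine is that of Danos and Regnier~\cite{iam}. Grouping states by their pasts is the Myhill--Nerode construction~\cite{nerode}. The induction in Lemma~\ref{lem:wf} is modelled on Girard's proof that the experiments of a net are coherent~\cite{ll}; see also Retor\'e~\cite{retore}.

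\section{Proof-nets and Context Semantics}

\subsection{Proof-nets}
Proof-nets are untyped and generated as follows.
\begin{itemize}
\item An axiom node with its two conclusions is a net.
\item Two disjoint nets may be joined by a cut or a $\otimes$ node, on one conclusion of each.
\item To a net one may add a $\parr$ or $\wn C$ (contraction) node on two conclusions, a $\forall$, $\exists$, $\wn D$ (dereliction) or $\wn N$ (digging) node on one conclusion, or a $\wn W$ (weakening) node with no premise.
\item A net may be enclosed in a box $B$. One conclusion goes through the principal door, and each of the others through an auxiliary door. The conclusions of these doors, $\sigma(B)$ and $\sigma_i(B)$, lie outside $B$.
\end{itemize}
Edges point downwards, from premises to conclusions, and $\bar e$ is $e$ reversed. A \emph{directed edge} is an edge or a reversed edge. We fix a net $G$ with $x$ edges, write $\partial_G$ for the largest number of boxes containing an edge, and set $\partial=\partial_G+1$. We assume that $G$ has a box, so $x\ge4$ and $1\le\partial_G<x$.

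\subsection{States and runs}
\emph{Signatures} are the terms $t::=\E\mid\Lf(t)\mid\Rt(t)\mid\Nn(t,t)$. \emph{Trace elements} come in dual pairs: $\parr_l$ and $\otimes_l$, $\parr_r$ and $\otimes_r$, $\forall$ and $\exists$, $\wn_t$ and $\oc_t$. A dot appends an element to a list, and $@$ concatenates lists.

A \emph{state} is a triple $(e,P,T)$. Here $e$ is a directed edge, the \emph{potential} $P$ lists one signature for each box containing $e$, outermost first, and the \emph{trace} $T$ is a list of trace elements. Its dual is $(\bar e,P,T^\perp)$, where $T^\perp$ is dualized elementwise.

The \emph{plain moves} are the following, where $a,b$ are the premises of the node and $g,h$ its conclusions. With each $c\to c'$ we also include the dual move $c'^\perp\to c^\perp$.
\[
\begin{array}{ll}
\text{axiom} & (\bar g,P,T)\to(h,P,T)\\
\text{cut} & (a,P,T)\to(\bar b,P,T)\\
*\in\{\parr,\otimes\} & (a,P,T)\to(g,P,T.*_l),\quad (b,P,T)\to(g,P,T.*_r)\\
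*\in\{\forall,\exists\} & (a,P,T)\to(g,P,T.*)\\
\wn D & (a,P,T)\to(g,P,T.\wn_{\E})\\
\wn C & (a,P,T.\wn_t)\to(g,P,T.\wn_{\Lf(t)}),\quad (b,P,T.\wn_t)\to(g,P,T.\wn_{\Rt(t)})\\
\wn N & (a,P,T.\wn_t.\wn_u)\to(g,P,T.\wn_{\Nn(t,u)})\\
\text{auxiliary door} & (a,P.t,T)\to(g,P,T.\wn_t)\\
\text{principal door} & (a,P.t,T)\to(g,P,T.\oc_t)
\end{array}
\]
A state is \emph{bare} if its trace is empty. A \emph{box state} is a bare state $\bs{B,P}=(\sigma(B),P,[\,])$. A \emph{query} is a bare state $(\bar g,P,[\,])$ where $g$ is the conclusion of a $\wn D$, $\wn C$ or $\wn N$ node. The \emph{special moves} are the following.
\begin{itemize}
\item From a query at $\wn C$, the \emph{instruction} $\Lf$ leads to $(\bar a,P,[\,])$ and the instruction $\Rt$ to $(\bar b,P,[\,])$.
\item From a query at $\wn N$, the instruction $\Pp$ leads to $(\bar a,P,[\,])$. Every signature $u$ is also an instruction, called a \emph{guess}, which leads to $(\bar a,P,[\oc_u])$.
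\item A \emph{jump} leads from $(\overline{\sigma_i(B)},P,[\,])$ to $\bs{B,P}$.
\end{itemize}
A \emph{run} is a sequence of states linked by moves, finite unless stated otherwise. It \emph{meets} $B$ if it contains a state $\bs{B,P}$. Erasing all signatures turns a state into its \emph{shape} and a run into its \emph{route}. We concatenate routes by identifying their common end.

We spell signatures in prefix notation, with $\Nn(t,u)$ spelled as $\Nn$, then $u$, then $t$. The \emph{word} of $(e,P,T)$ spells the signatures of $P$ from left to right, then those of $T$ from right to left. If $g$ is the conclusion of a $\wn D$, $\wn C$ or $\wn N$ node, the first letter of $t$ is \emph{exposed} in $(g,P,T.\wn_t)$. Four properties can be read off the rules.
\begin{enumerate}
\item[(R1)] Every move from a query is an instruction. Other states have at most one successor.
\item[(R2)] The predecessors of a box state are given by the jumps, one for each auxiliary door. Other states have at most one predecessor: above a $\wn C$ or $\wn N$ node, the length of the trace tells which rule was used. So a run is determined by its route and its last state.
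\item[(R3)] The shapes of the predecessors of a state depend only on its shape and on its exposed letter, if it has one.
\item[(R4)] A plain move across $\wn D$, $\wn C$ or $\wn N$ inserts or deletes one letter, determined by the route, just after the potential. A guess appends a signature to the word. No other move changes the word.
\end{enumerate}
By (R4) we can follow an occurrence of a letter along a run. From now on, ``letter'' means such an occurrence.

\subsection{The weight and the three relations}
The \emph{address} of a letter in a signature is a list of instructions. The first letter has the empty address. A letter with address $\alpha$ in $t$ has address $\Lf\alpha$ in $\Lf(t)$, $\Rt\alpha$ in $\Rt(t)$, $\Pp\alpha$ in $\Nn(v,t)$, and $u\alpha$ in $\Nn(t,u)$. The address of a letter and the prefix spelled before it determine each other.

\begin{definition}
A signature $t$ is a \emph{copy} of $(B,P)$ if the address of each of its letters is the list of instructions of some run from $\bs{B,P}$. The \emph{weight} $W_G$ is the number of pairs $(e,[t_1;\dots;t_k])$ such that $e$ is a directed edge, $B_1\supset\dots\supset B_k$ are the boxes containing it, and each $t_i$ is a copy of $(B_i,[t_1;\dots;t_{i-1}])$.
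\end{definition}

\begin{definition}
For boxes $B$ and $C$ we write:
\begin{itemize}
\item $B\strat C$ (stratification) if a run without jumps leads from some $\bs{B,P}$ to a state on $\overline{\sigma(C)}$;
\item $B\dep C$ (dependence) if two runs from the same $\bs{B,P}$ lead to bare states on $\overline{\sigma_i(C)}$ and $\overline{\sigma_j(C)}$ with $i\ne j$;
\item $B\nest C$ (nesting) if a run using the instruction $\Pp$ leads from some $\bs{B,P}$ to some $\bs{C,Q}$.
\end{itemize}
For those relations which are acyclic, the \emph{ranks} $s(B)$, $d(B)$, $n(B)$ are the numbers of boxes in the longest chains starting at $B$. Their maxima are $S$, $D$, $N$.
\end{definition}

These are the notions of~\cite{source} in lighter notation. The contexts there have one more trace element $\oc_t$, on the far left. They are taken to be quasi-standard~\cite[after Definition 6]{source}: an extra unary constructor $\Pp$ may occur, but only on the leftmost branch of $t$. That branch is the list of instructions still to be executed, with $\Nn(t',u)$ meaning ``guess $u$, then follow $t'$''. Erasing $\oc_t$ turns paths into runs, and every run comes from a path which ends with $t=\E$. The ``simplifications'' of a signature are the addresses of its letters $\E$.

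The weight is related to time by Dal Lago's theorem~\cite{dallago}. In the form given in~\cite{thesis} and quoted in~\cite[Theorem 11]{source}, it says that if $G$ normalizes, then $W_G$ bounds the length of every reduction from $G$ and the size of every reduct. None of our proofs uses it.

\subsection{Acyclicity}

\begin{lemma}\label{lem:wf}
No infinite run $\cdots\to c_2\to c_1\to c_0$ with traces of bounded length contains a special move.
\end{lemma}
\begin{proof}
Suppose there is one, and stop it just before a special move. Then $c_0$ is bare and goes up the conclusion of a $\wn C$ node, a $\wn N$ node or an auxiliary door. We give truth values to the edges and show that some conclusion of $G$ is true.

A \emph{string} is one of two dual symbols $\mathbf t,\mathbf f$ followed by trace elements, in which we allow an extra signature $\star$. Its \emph{kind} is its last symbol without the subscript. Let $X$ be a finite or infinite sequence of strings of bounded length. Write $X/z$ for the subsequence of strings ending in $z$, with this $z$ removed. We call $X$ \emph{true} if it is nonempty and the kind $\kappa$ of its first string satisfies one of the following:
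\begin{itemize}
\item $\kappa=\mathbf t$;
\item $\kappa\in\{\parr,\forall,\wn\}$ and some $X/z$ with $z$ of kind $\kappa$ is true;
\item $\kappa\in\{\otimes,\exists,\oc\}$ and every nonempty $X/z$ with $z$ of kind $\kappa$ is true.
\end{itemize}
By induction on the bound on lengths, if $X$ is nonempty then exactly one of $X$ and $X^\perp$ is true.

For an edge $e$, let $Z(e,P)$ list, by increasing $i$, the string $[\mathbf f;\oc_\star]@T$ for each $c_i=(e,P,T)$ and the string $[\mathbf t;\wn_\star]@T^\perp$ for each $c_i=(\bar e,P,T)$. Every $c_i$ has a predecessor in the run, and all but $c_0$ have a successor. So the strings on the conclusion of a node other than an axiom have the kind of that node. Moreover, plain moves pair up visits on the two sides of a node, and they preserve order because paired visits have consecutive indices.

Let $H$ be a net occurring in the construction of $G$, and $P$ a potential for the boxes around it. Say that $(H,P)$ is \emph{visited} if some $c_i$ lies on an edge of $H$ with a potential extending $P$. We show by induction on $H$ that in this case $Z(e,P)$ is true for some conclusion $e$ of $H$.

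\emph{Axiom.} The two conclusions carry dual nonempty sequences.

\emph{Cut.} One subnet is visited, say that of the premise $a$, so it has a true conclusion. If this is $a$, then $Z(b,P)=Z(a,P)^\perp$ is nonempty and not true. The other subnet is then visited, and has a true conclusion other than $b$.

\emph{Tensor.} We have $Z(g,P)/{\otimes_l}=Z(a,P)$ and $Z(g,P)/{\otimes_r}=Z(b,P)$. Either a visited subnet has a true conclusion which is still a conclusion of $H$, or the premise of each visited subnet is true. In the second case $g$ is true.

\emph{Nodes $\parr,\forall,\exists,\wn D,\wn W$.} The immediate subnet is visited, and a true premise makes the conclusion true. The conclusion of $\wn W$ is never visited.

\emph{Nodes $\wn C,\wn N$ and boxes.} Let $g$ be the conclusion of the node or of an auxiliary door. A bare state on $g$ with potential $P$ must be going up, so it makes $Z(g,P)/\wn_\star$ true, and hence $Z(g,P)$. If there is no such state, the node or the doors are crossed at $P$ by plain moves only. For $\wn C$ we then have
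\[
Z(g,P)/\wn_{\Lf(t)}=Z(a,P)/\wn_t,\qquad Z(g,P)/\wn_{\Rt(t)}=Z(b,P)/\wn_t,
\]
and for $\wn N$ we have $Z(g,P)/\wn_{\Nn(t,u)}=(Z(a,P)/\wn_u)/\wn_t$. Again a true premise makes the conclusion true. For a box with contents $H'$, some $(H',P.t)$ is visited, and each visited $(H',P.t)$ has a true conclusion. If for some $t$ this is the premise of an auxiliary door, the conclusion of that door is true. Otherwise it is always the premise of the principal door, whose conclusion is then true.

Thus some conclusion of $G$ is true, and so it is visited. But a state going up a conclusion of $G$ has no predecessor, and a state going down one has no successor and is not $c_0$.
\end{proof}

\section{The criterion for elementary time}

\subsection{Visible letters}
Let $\A$ be a set of boxes. An address $\alpha$ is \emph{$\A$-readable} from a state $c$ if some run from $c$ has instructions $\alpha$, ends in a query, and meets only boxes of $\A$. By (R1) this \emph{reading run} is unique.

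Each signature $t$ of a state $(e,P,T)$ has an \emph{origin}, the state from which a second token would start to read it:
\[
\begin{array}{ll}
\bs{B,P_1} & \text{if } P=P_1.t@P_2 \text{ and $t$ is the entry for the box $B$},\\
(e,P,T_2) & \text{if } T=T_1.\oc_t@T_2,\\
(\bar e,P,T_2^\perp) & \text{if } T=T_1.\wn_t@T_2 .
\end{array}
\]
A letter of $t$ is \emph{$\A$-visible} if its address is $\A$-readable from the origin of $t$. An exposed letter is always visible, since its address is empty and the origin is a query.

Prefix notation is prefix-free. So two distinct signatures, or two distinct states of the same shape, have a \emph{first difference}: the first position where their words differ. Addresses and origins depend only on the shape and the preceding letters. Hence a first difference is visible in both states or in neither.

\begin{definition}
A set of signatures is \emph{$\A$-separated} at $(B,P)$ if the address of the first difference of any two members is $\A$-readable from $\bs{B,P}$. We write $K(\A)$ for the supremum of the sizes of such sets, over all $(B,P)$.
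\end{definition}

A run from $\bs{B,P}$ meets $B$, so $K(\varnothing)=1$.

\begin{lemma}\label{lem:product}
(i) If $\A$ contains every box, then $W_G\le 2xK(\A)^{\partial_G}$.

(ii) A set of bare states on one directed edge, any two of which have an $\A$-visible first difference, has at most $K(\A)^{\partial_G}$ members.
\end{lemma}
\begin{proof}
(i) At the first difference of two copies, one of them has a letter other than $\E$. A run executes the address of this letter and one more instruction, so it reaches a query in between. Hence the copies of $(B,P)$ form a separated set.

(ii) Once the first $i-1$ entries of the potential are fixed, the values of the $i$-th entry form a separated set.
\end{proof}

A run is \emph{$\A$-guarded} if it has no state on $\overline{\sigma(C)}$ with $C\notin\A$.

\begin{lemma}\label{lem:visible}
Along an $\A$-guarded run, an $\A$-visible letter stays $\A$-visible until it is deleted.
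\end{lemma}
\begin{proof}
Take a move $c\to c'$ and a letter present in both states. Let $o$ and $o'$ be the origins of the signatures containing it. There are four cases.
\begin{enumerate}
\item The signature stays in the potential, or passes between potential and trace at a principal door. Then $o=o'$.
\item It passes between potential and trace at an auxiliary door. Then there is a jump $o\to o'$ on entering the box, and a jump $o'\to o$ on leaving it.
\item It is taken apart on going up a $\wn C$ or $\wn N$ node. The address loses its first instruction, which leads from the query $o$ to $o'$. Dually, on going down, the address gains an instruction which leads from the query $o'$ to $o$.
\item It stays in the trace, untouched. The move is then plain, and the same rule or its dual gives a plain move between the origins. This is $o\to o'$ for a signature under $\oc$, and $o'\to o$ for one under $\wn$.
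\end{enumerate}
When we have $o\to o'$, the reading run begins with this move by (R1), and we remove it. When we have $o'\to o$, we put this move in front of the reading run. The run then meets an additional box $C$ only if $o'$ is a box state of $C$. This happens only in case 4, with $c'$ on $\overline{\sigma(C)}$, and then $C\in\A$.
\end{proof}

\subsection{The past of a state}
The \emph{$\A$-past} of $c$ is the set of routes of the $\A$-guarded runs ending in $c$. We show that there are few pasts, and that a run cannot return to one after a special move.

\begin{lemma}\label{lem:few}
The bare states on a directed edge have at most $K(\A)^{\partial_G}$ different $\A$-pasts.
\end{lemma}
\begin{proof}
For each of these pasts, choose a bare state $c$ on the edge which has it and whose word is shortest. Consider a letter of $c$ other than $\E$. Suppose it is not exposed anywhere on any guarded run ending in $c$. Then, going back along these runs, the subterm which it begins is never examined or taken apart. By (R3) and induction on the length of routes, replacing this subterm by $\E$ leaves the past unchanged. This contradicts the choice of $c$.

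So the letter is exposed somewhere on a guarded run ending in $c$, and by Lemma~\ref{lem:visible} it is visible in $c$. At the first difference of two chosen states, one letter is not $\E$. Lemma~\ref{lem:product}(ii) therefore applies.
\end{proof}

\begin{lemma}\label{lem:loop}
If an $\A$-guarded run from $c$ to $c'$ contains a special move, then $c$ and $c'$ have different $\A$-pasts.
\end{lemma}
\begin{proof}
Let $\gamma$ be its route, and suppose the pasts are equal. If $\gamma^k$ is in the past of $c$, then $\gamma^{k+1}$ is in the past of $c'$, hence of $c$. So for every $k$ some run with route $\gamma^k$ ends in $c$. By (R2) these runs extend one another. Their union has traces of bounded length, contrary to Lemma~\ref{lem:wf}.
\end{proof}

\subsection{Elementary bound for stratified proof-nets}
Suppose that $\strat$ is acyclic. Applying its definition between consecutive jumps gives the following fact.
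\begin{enumerate}
\item[(S)] If a run starts at a box state and every box $B$ it meets has $s(B)\le j$, then it is $\{C: s(C)<j\}$-guarded.
\end{enumerate}
We write $2^x_0=x$ and $2^x_{k+1}=2^{2^x_k}$.

\begin{theorem}\label{thm:elem}
If $\strat$ is acyclic, then $W_G\le 2^x_{3S}$.
\end{theorem}
\begin{proof}
Let $\A_j=\{B:s(B)\le j\}$ and $y_j=xK(\A_j)^{\partial_G}$, so that $y_0=x$. Suppose $y=y_{j-1}$ is finite. By (S), a run from a box state which meets only boxes of $\A_j$ is $\A_{j-1}$-guarded. By Lemmas~\ref{lem:few} and~\ref{lem:loop} it contains at most $y$ queries. So an $\A_j$-readable address has length less than $y$, and the members of an $\A_j$-separated set remain distinct when their subterms at depth $y$ are replaced by $\E$.

The number $a_h$ of signatures of height at most $h$ satisfies $a_0=1$ and $a_{h+1}=(a_h+1)^2$, so $a_h+2\le2^{2^{h+1}}$. Since $\partial_G<x\le y$,
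\[
2y_j\le 2x\cdot2^{\partial_G2^{y+1}}\le 2^{y2^{y+1}}\le 2^y_3 .
\]
We conclude by induction and Lemma~\ref{lem:product}(i).
\end{proof}

\section{The criteria for polynomial time}

\subsection{Profiles and phases}
In this section the three relations are acyclic. A \emph{profile} is a non-increasing map $f:\{1,\dots,N\}\to\{0,\dots,S\}$. It defines the set
\[
\A_f=\{B: s(B)\le f(n(B))\}.
\]
There are $L+1=\binom{S+N}{S}$ profiles. We order them lexicographically, comparing $f(1)$ first. The least gives the empty set and the greatest gives all boxes.

Fix a nonzero profile $f$, and suppose that $K(\A_g)\le K$ for all $g<f$. Let $F$ be an $\A_f$-separated set. We call \emph{tests} the reading runs of the first differences between members of $F$. The words of $F$ are the leaves of a prefix tree with at most four children per node, and distinct branching nodes give distinct tests. So
\begin{equation}\label{eq:tests}
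|F|\le 1+3\cdot(\text{number of tests}).
\end{equation}

We split each test at every jump which lowers the least rank $d$, or the least rank $n$, of the boxes met so far. This gives at most $m=D+N-1$ \emph{phases}. A phase starts at a box state and ends at a bare state going up, which is a query exactly when the phase is the last one. The \emph{history} of a phase is the part of the test up to and including the first state of the phase.

Fix a history. Let $c_0$ be its last state, and let $\delta$ and $\nu$ be the least ranks $d$ and $n$ of the boxes it meets. These boxes are in $\A_f$, so $f(\nu)\ge1$. Define a profile $g<f$ by
\[
g(j)=f(j)\ \text{ for } j<\nu,\qquad g(j)=f(\nu)-1\ \text{ for } j\ge\nu .
\]
The set $\A_g$ contains every $C$ with $s(C)<f(\nu)$, and every $C\in\A_f$ with $n(C)<\nu$.

A box $B$ met by a phase with this history has $d(B)\ge\delta$ and $n(B)\ge\nu$, hence $s(B)\le f(\nu)$. By (S), \emph{all these phases are $\A_g$-guarded}. We count first their routes, then the phases along one route.

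\subsection{Dependence control}

\begin{lemma}\label{lem:routes}
The phases with a given history have at most $xK^{\partial_G}$ routes.
\end{lemma}
\begin{proof}
Take two such phases, with routes $\rho,\rho'$ and last states $c,c'$. By Lemma~\ref{lem:few} it suffices to show that $\rho=\rho'$ when $c$ and $c'$ have the same $\A_g$-past.

In that case both routes can be followed backwards from $c$. By (R2) they can separate only by jumps from two different doors of a box $C$. Then $B\dep C$ for every box $B$ met by the history, so $d(C)<\delta$. This is impossible, because the phases meet $C$.

So one route is a suffix of the other, say $\rho'=\gamma\rho$. Let $c_1$ be the state of the second phase after $\gamma$. By (R2), a route $\theta$ is in the past of $c_0$ exactly when $\theta\rho$ is in the past of $c$. Likewise $\theta$ is in the past of $c_1$ exactly when $\theta\rho$ is in the past of $c'$. Hence $c_0$ and $c_1$ have the same past. As $c_1$ is a box state, a nontrivial $\gamma$ would end with a jump, contrary to Lemma~\ref{lem:loop}.
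\end{proof}

\subsection{Nesting}

\begin{lemma}\label{lem:guesses}
At most $K^{\partial_G}$ phases have a given history and a given route.
\end{lemma}
\begin{proof}
Two distinct such phases agree until they make different guesses $u$ and $u'$. Let $\beta$ be the list of instructions executed by their tests before that point. Then some $t,t'\in F$ have letters whose addresses begin with $\beta u$ and $\beta u'$. So the words of $t$ and $t'$ agree up to the letter $\Nn$ at address $\beta$, and continue with $u$ and $u'$ respectively. Their first difference has address $\beta\,\Pp\,\alpha$, where $\alpha$ is the address of the first difference of $u$ and $u'$.

Since $F$ is separated, this address is $\A_f$-readable. Its reading run follows our two tests up to the guess, takes $\Pp$ instead, and then reads $\alpha$ from the origin of $u$. Let $C\in\A_f$ be a box met in this last part. We have $B\nest C$ for every box $B$ met by the history, so $n(C)<\nu$ and $C\in\A_g$. Thus, just after the guesses, the states of the two phases have an $\A_g$-visible first difference.

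The same two letters remain the first difference until the end. Indeed, by (R4), each later change either appends to both words, or inserts or deletes the same letter just after the potential. If the difference is in the potential, nothing up to it changes. Otherwise the change takes place at the same position in both words, and it cannot delete two letters which differ.

By Lemma~\ref{lem:visible}, the last states of the two phases have an $\A_g$-visible first difference. We conclude by Lemma~\ref{lem:product}(ii).
\end{proof}

\begin{theorem}\label{thm:poly}
If $\strat$, $\dep$ and $\nest$ are acyclic, then $W_G\le x^{\partial(2m\partial)^L}$, where $m=D+N-1$ and $L=\binom{S+N}{S}-1$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:routes} and~\ref{lem:guesses}, each history is continued by at most $xK^{2\partial_G}$ phases. A history and a phase determine the next history, if there is one. So there are at most $(xK^{2\partial_G})^m$ tests. If $K=x^k$ with $k\ge1$, then \eqref{eq:tests} and $x\ge4$ give
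\[
K(\A_f)\le x^{1+m+2mk\partial_G}\le x^{2m\partial k}.
\]
Start from $K(\varnothing)\le x$ and go through the $L$ nonzero profiles in order. For the set $\A$ of all boxes we get $K(\A)\le x^k$ with $k=(2m\partial)^L$. By Lemma~\ref{lem:product}(i), $W_G\le 2x\cdot x^{k\partial_G}\le x^{k\partial}$.
\end{proof}

For $N=1$ the exponent is $\partial(2D\partial)^S\le D^S\partial^{2S+1}$, which gives \eqref{eq:stated}.

The parameters $S$, $D$, $N$ and $\partial_G$ are at most the number of boxes. So for nets which satisfy the criteria and have a bounded number of boxes, one polynomial in the size bounds the weight. The soundness theorem for $SDNLL$~\cite[Theorem 55]{source} uses only this consequence of \eqref{eq:stated}, so the change of exponent does not affect it.

\section{Lower bounds on the degree}\label{sec:lower}
We write $I$ for an axiom whose two conclusions are joined by a $\parr$ node.

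\subsection{A counterexample to the stated exponent}

\begin{proposition}\label{prop:first}
For $q,k\ge2$ there is a net $G$ with $O(q^2k)$ edges, $\partial=3$, $S=1$, $N=2$, $D\le2q+1$ and $W_G\ge k^{q^2}$.
\end{proposition}
\begin{proof}
A \emph{stage} is the following proof of $\oc\oc X\vdash\oc\oc(X^{\otimes k})$. Join $k$ axioms by tensors, enclose the result in an inner and an outer box with $k$ auxiliary doors each, and join the outer auxiliary doors by a tree of $\wn C$ nodes. A \emph{round} proves $\oc X\vdash\oc Y$. It consists of $q$ stages cut in sequence, with a $\wn N$ node under the first tree, and with the last principal edge cut against a $\wn D$ node under an axiom. The net $G$ is a box $B$ around $I$, followed by $q$ rounds cut in sequence.

A bare token entering a round has two options. If it takes $\Pp$, it jumps over outer boxes and stops at the $\wn D$ node at the latest. If it guesses $u$, then $u$ steers it through the trees, and it jumps over inner boxes without any query. It leaves the round, bare, exactly when $u$ is one of the $k^q$ signatures which choose a leaf in each tree and then end. These signatures are copies of the first outer box of the round. So each of the $k^{q^2}$ signatures $\Nn(\cdots\Nn(\E,u_q)\cdots,u_1)$ made of such guesses is a copy of $(B,[\,])$.

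No run from a box state goes up a principal edge, so $S=1$. After $\Pp$ only outer boxes are met, and runs from these never use $\Pp$, so $N=2$. An outer box is related by $\dep$ only to later outer boxes of its round. A run from a box state of an inner box is deterministic until the round ends, so an inner box is related by $\dep$ only to boxes of later rounds. A chain thus contains at most $B$, one inner box per round, and the outer boxes of one round.
\end{proof}

For these nets the exponent in \eqref{eq:stated} is at most $729(2q+1)$, which is less than $q^2$ for $q=1500$. Letting $k$ grow refutes \eqref{eq:stated}. The gap is in the proof of~\cite[Lemma 38]{source}, which applies its induction hypothesis at a potential that the preceding edges do not determine.

\subsection{The binomial coefficient}

\begin{proposition}\label{prop:second}
Let $S\ge1$, $N\ge2$ and $M=\binom{S+N-1}{S}-1$. For $k\ge2$ there is a net $G$ with $O_{S,N}(k)$ edges, $\partial_G=M+1$ and $W_G\ge k^{2^M}$, in which $\dep$ is empty and every box has $s(B)\le S$ and $n(B)\le N$.
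\end{proposition}
\begin{proof}
\emph{Labels.} Define lists of pairs by $\Sigma(s,n)=\Sigma(s-1,n)@[(s,n)]@\Sigma(s,n+1)$, with $\Sigma(s,n)$ empty if $s=0$ or $n>N$. By Pascal's rule $\Sigma(S,2)$ has $M$ entries $(s_1,n_1),\dots,(s_M,n_M)$. Put $(s_0,n_0)=(1,1)$. The entry just before a block $\Sigma(s,n)$ has second component less than $n$. Therefore
\begin{equation}\label{eq:labels}
h<i\ \text{ and }\ n_h,\dots,n_{i-1}\ge n_i\quad\text{imply}\quad s_h<s_i .
\end{equation}

\emph{Construction.} Let $H$ be a net with one conclusion called its output. The others are its inputs, and each has a grade in $\{2,\dots,N\}$. We define nets $\Phi_i(H)$ whose inputs match those of $H$, with the same grades.

Call an input \emph{direct} if its grade exceeds $n_i$. Join the output and the other inputs by a tree of $\parr$ nodes. Enclose the result in a \emph{main box}, labelled $(s_i,n_i)$, with this tree on the principal door. Put a $\wn N$ node under each auxiliary door. Finally, cut the principal edge against the following net, the \emph{support} of the box.
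\begin{itemize}
\item For $i=0$, it is a tree of $\wn C$ nodes over $k$ weakenings, added to a net $I$ which provides the new output.
\item For $i\ge1$, let $J$ be the tree of $\otimes$ nodes dual to the tree of $\parr$ nodes, with an axiom at each leaf and a $\wn D$ node under the root. The free conclusions of the axioms take the roles and grades of the conclusions that were joined. The conclusion of $\wn D$ is an input of grade $n_i$. The support is $\Phi_{i-1}(\Phi_{i-1}(J))$, cut on the input matching this last one.
\end{itemize}
Let $G=\Phi_M(I)$. Its size is linear in $k$, and its depth is $M+1$ by induction.

\emph{Weight.} Consider an occurrence of $\Phi_i(H)$, with main box $B$, and a potential $P$. We claim that $(B,P)$ has $k^{2^i}$ copies $t$ with the following property. For each input, a run leads from the bare state going up it at $P$ to the bare state going up the matching input of $H$ at $P.t$. The special moves of this run are all guesses, each a copy of the box entered next.

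For $i=0$, take the $k$ signatures which choose a leaf of the tree. For $i\ge1$, two uses of the induction hypothesis give $k^{2^i}$ pairs $(u,v)$, each with a run from $\bs{B,P}$ to the query at the $\wn D$ node of $J$ with potential $P.u.v$. If its guesses are $w_1,\dots,w_r$, put $t=\Nn(\cdots\Nn(\E,w_r)\cdots,w_1)$. This is a copy of $(B,P)$, and it determines $(u,v)$.

A token on a direct input just guesses $t$. A token on any other input reaches $J$ at $P.u.v$ by the induction hypothesis, and goes down to the premise $a$ of $\wn D$ with some trace $T$. Reading the guesses from $t$ turns the run above into a plain run from $(\sigma(B),P,T^\perp.\oc_t)$ to $(\bar a,P.u.v,T^\perp)$. Our token follows the dual of this run, enters $B$ at $P.t$, and is led by $T$ to the matching input. This proves the claim, so $W_G\ge k^{2^M}$.

\emph{Criteria.} Runs from a box of index $0$ end in its tree of contractions. For a box $B$ of index $i\ge1$, the run built above crosses no $\wn C$ node. So every run from a box state of $B$ follows its route $\rho_B$ until it stops or takes $\Pp$. In the second case it can only jump to the box which $\rho_B$ enters by a guess at that point.

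The route $\rho_B$ crosses a $\Phi_h$ by one guess into the main box $C$ if $n_h<n_i$. Otherwise it crosses the two $\Phi_{h-1}$ of the support and follows the edges of $\rho_C$ backwards. By \eqref{eq:labels} and induction, the principal edges on $\rho_B$ other than $\sigma(B)$ belong to boxes with first label less than $s_i$. So $\strat$ lowers the first label. Every jump lowers the second label, hence so does $\nest$.

Finally, the boxes which $\rho_B$ enters by a guess lie in the support of $B$, and each is entered by only one guess. Taken with the boxes of their own supports, they form pairwise disjoint sets. By induction, runs from $B$ reach at most one auxiliary door of each box in a bare state. So $\dep$ is empty.
\end{proof}

Take $S=N$. Then $M$ is exponential in $N$, while $\log\partial=O(N)$. So no exponent of the form $(2m\partial)^{p(S,N)}$, with $p$ a polynomial, is valid, and \eqref{eq:stated} fails even for $D=1$.

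\section{Conclusion and further work}
Each criterion has one role in the proof. Stratification makes a phase guarded, dependence control lets the past of its last state determine its route, and nesting makes its guesses visible. Both counts then follow from the persistence of visible letters.

A gap remains between Theorem~\ref{thm:poly} and the lower bounds, and we have not determined the optimal degree. The explicit degrees given in~\cite{source} for $SDNLL$ and for its $\lambda$-calculus were derived from \eqref{eq:stated}. We leave open whether the typing constraints are strong enough to restore them.

\section{Bibliography}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
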